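\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Ryu-Takayanagi Formula for Multi-Boundary Black Holes\\ in a Single 2D CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the Ryu--Takayanagi (RT) formula for hot multi-boundary black hole states in an individual compact unitary 2D CFT. The proof uses no ensemble average, no assumption about OPE statistics and no continuation from integer replica number. For any genus, number of boundaries and bipartition, we show that $S_A=cL/6+O(\Lambda e^{-\Delta_0\Lambda})$ once $\Lambda$ exceeds a threshold. Here $L$ is the length of the RT surface, $\Delta_0$ is the lowest non-zero scaling dimension, and $\Lambda$ is the smaller of the length of the shortest closed geodesic and the excess length of the next RT candidate. The threshold and the error depend on the theory only through $\Delta_0$ and the growth rate of its low-lying OPE coefficients, and are otherwise independent of $c$. The form of the error is optimal. We also show that the state is exponentially close, up to local isometries, to a thermofield double on the RT surface. The main step is to show that four CFT partition functions nearly saturate H\"older's inequality, and that this determines the von Neumann entropy.
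\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In the AdS/CFT correspondence \cite{Maldacena}, the entanglement of a boundary state is measured by areas in the bulk. For three bulk dimensions, with unit AdS radius and $c=3/2G_N$, the Ryu--Takayanagi (RT) formula \cite{RT} reads
\be\label{RT}
S_A=\frac{L}{4G_N}=\frac{c}{6}\,L~,
\ee
where $L$ is the length of the shortest curve homologous to $A$. Its derivations from the gravitational path integral \cite{LM,Faulkner} and from the Virasoro identity block \cite{Hartman} select a dominant contribution to each replica partition function and then continue it to $n=1$. This leaves a question about the boundary theory:

Can Equ.~\eqref{RT} be proved in one given CFT, with an error that stays under control as $c\to\infty$?

Multi-boundary black holes are a good place to ask, since their entropies are finite and have many phases \cite{BHMMR}. The closest earlier work is that of Bao, Geng and Jiang \cite{BGJ}, who obtained all of these phases at order $c$ from the OPE ensemble of \cite{CCHM}. Their derivation replaces the CFT by an average and assumes that Gaussian contractions dominate. It also assumes replica symmetry, and takes the logarithm of a conformal block to be linear in $n$. The method was extended to intervals and branes in \cite{GHJ}. Lin \cite{Lin} reached related formulas for intervals by assuming vacuum block dominance, and pointed out that the linearity in $n$ remains unchecked. For a single theory, Marolf, Maxfield, Peach and Ross \cite{MMPR} argued that a hot multi-boundary state is locally a thermofield double away from a few vertices. That picture does not determine the contribution of the vertices to the entropy, which is of order $c$.

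In this paper, we answer the question for hot multi-boundary black holes. By a CFT we mean a bosonic unitary theory with $c=\bar c\geq 1/2$, a unique vacuum and a discrete spectrum, whose amplitudes on Riemann surfaces are finite and obey sewing, reflection positivity and the Weyl anomaly formula. Let $|i\rangle$ be an orthonormal basis of scaling states, including descendants, with dimensions $\Delta_i$. Let $\Delta_0$ be the lowest non-zero dimension and let $C_{ijk}=\langle i|O_j(1)|k\rangle$. We describe the theory by a number $a$ such that
\be\label{light}
N(E)\equiv\sum_{\Delta_i+\Delta_j+\Delta_k\leq E}|C_{ijk}|^2\leq e^{aE}\qquad\text{for }0\leq E\leq \frac c3~.
\ee
Every CFT has such an $a$, because the sum is finite.\footnote{Any fixed number above $1/4$ can replace $1/3$. The average dimension of the three operators then lies just above the black hole threshold $c/12$.} For a family with $c\to\infty$, keeping $a$ bounded is the analogue for OPE coefficients of the sparseness condition of \cite{HKS}. Exponential growth is what \cite{BKZ} found in their $c=\infty$ estimates for generalized free fields and symmetric orbifolds.

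Let $\Sigma$ be the time-symmetric slice of the black hole, and let $A$ be a non-empty proper subset of its boundaries. Let $\gamma$ be the RT surface, of length $L$. Let $L'$ be the length of the next shortest candidate, with $L'=\infty$ if there is none. We define
\be\label{Lambda}
\Lambda=\min\big\{\text{length of the shortest closed geodesic of }\Sigma,\ \ L'-L\big\}~.
\ee
Finally, let $\sigma$ be the thermal state at inverse temperature $2\pi$ of the CFT placed on the circles that make up $\gamma$.

\begin{theorem}
There are constants $C$ and $\Lambda_0$, depending only on $a$ and the topology of $\Sigma$, with the following property. In every CFT obeying Equ.~\eqref{light}, and whenever $\Lambda\geq\Lambda_0$, the state prepared by the path integral on $\Sigma$ satisfies
\be\label{main}
\Big|S_A-\frac c6\,L\Big|\leq C\,\Lambda\, e^{-\Delta_0\Lambda}~.
\ee
Moreover, if $r_k$ and $s_k$ are the eigenvalues of $\rho_A$ and $\sigma$ in decreasing order, then
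\be\label{spectrum}
\sum_k\sqrt{r_ks_k}\geq 1-C\,e^{-\Delta_0\Lambda}~.
\ee
\end{theorem}

This goes beyond \cite{BGJ} in three ways:
\begin{itemize}
\item It holds for each theory, at any central charge. Nothing is assumed about heavy OPE coefficients, and the dominance of the relevant saddles is derived.
\item At fixed $a$, the error is bounded uniformly in $c$ and is exponentially small in $\Lambda$. The earlier result concerns only the term of order $c$.
\item It fixes the entanglement spectrum. The left side of Equ.~\eqref{spectrum} is the overlap of the state with the thermofield double on $\gamma$, after local isometries have aligned the Schmidt bases.
\end{itemize}
The region $\Lambda\geq\Lambda_0$ contains open parts of all RT phases, including those with geodesics behind the horizons. It omits a window of fixed width around each phase transition, about which we make no claim. We also do not compute $\Lambda_0$.

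The paper is organized as follows. In Sec.~\ref{sec:states}, we cut the state along the RT surface and construct three closed surfaces from the pieces. In Sec.~\ref{sec:norm}, we evaluate their partition functions using Equ.~\eqref{light}. In Sec.~\ref{sec:RT}, we start from the BTZ black hole, derive an inequality that turns these partition functions into an entropy, and prove the theorem. The Appendix bounds the effect of a change of local coordinates.

\section{Multi-boundary black holes and their CFT states}\label{sec:states}

\subsection{3D geometries and RT surfaces}

The black holes have Euclidean metric $d\tau^2+\cosh^2\tau\,d\Sigma^2$. Here $\Sigma=H^2/\Gamma$ is a connected oriented hyperbolic surface of finite topology, all of whose ends are funnels \cite{Krasnov,BHMMR}. We call the RT candidates \emph{cuts}. A cut is a union of disjoint simple closed geodesics that is homologous to $A$ modulo two. It divides $\Sigma$ into $\Sigma_A$ and $\Sigma_{\bar A}$, and each of its components has $\Sigma_A$ on one side and $\Sigma_{\bar A}$ on the other.

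The minimality of $\gamma$ enters the proof only through the following fact.

\begin{lemma}\label{lem:collar}
Distinct lifts of $\gamma$ to $H^2$ are at distance at least $\Lambda/2$.
\end{lemma}

\begin{proof}
Let $d$ be the least such distance. The open $d/2$-neighborhood of $\gamma$ is an embedded collar. Where it touches itself, there is a simple geodesic arc of length $d$ that meets $\gamma$ only at its endpoints. Thicken this arc together with the one or two components of $\gamma$ on which it ends. The result is a pair of pants. Its cuffs are non-contractible, because there are no geodesic bigons and distinct closed geodesics are not homotopic.

Add the geodesic representatives of the three cuffs to $\gamma$ modulo two. This gives a cut of length at most $L+2d$. It differs from $\gamma$, since the number of components has changed parity. Hence $2d\geq L'-L\geq\Lambda$.
\end{proof}

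\subsection{CFT states cut along the RT surface}\label{sec:cut}

The CFT path integral on $\Sigma$, with its conformal boundary attached, prepares a state in $\mathcal H_A\otimes\mathcal H_{\bar A}$. We regard it as an operator $\Psi:\mathcal H_{\bar A}^*\to\mathcal H_A$, so that $\rho_A=\Psi\Psi^\dagger/\Tr\Psi\Psi^\dagger$. A change of conformal frame rescales $\Psi$ and acts by a unitary on each boundary, so it does not affect the spectrum of $\rho_A$.

Near a component of $\gamma$, choose the upper half-plane coordinate $z$ so that the component lifts to the imaginary axis, with $\Sigma_A$ on its right. We use a frame in which the metric there is flat,
\be\label{flat}
ds^2=|dw|^2~,\qquad w=\ln z=x+i\phi~.
\ee
Then $x$ is the hyperbolic length along $\gamma$, and $\phi$ is a Euclidean time. If the components of $\gamma$ have lengths $L_\mu$, the corresponding Hamiltonian and thermal state are
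\be\label{H}
H=\sum_\mu\frac{2\pi}{L_\mu}\Big(D_\mu-\frac c{12}\Big)~,\qquad \sigma=\frac{e^{-2\pi H}}{Z_\gamma}~,\qquad Z_\gamma=\Tr e^{-2\pi H}~,
\ee
where $D=L_0+\bar L_0$.

For large $\Lambda$, the strips $\pi/3\leq\phi\leq2\pi/3$ are embedded and disjoint by Lemma~\ref{lem:collar}. Remove them, and let $X$ and $Y^\dagger$ be the amplitudes of what remains of $\Sigma_A$ and $\Sigma_{\bar A}$. Sewing gives the exact factorization
\be\label{factor}
\Psi=X\,e^{-\pi H/3}\,Y^\dagger~.
\ee
Besides $Z_\gamma$, we will need three partition functions,
\be\label{three}
Z(R)=\Tr\Psi^\dagger\Psi~,\qquad Z(R_A)=\Tr(X^\dagger X)^3~,\qquad Z(R_{\bar A})=\Tr(Y^\dagger Y)^3~.
\ee
The closed surface $R$ is $\Sigma$ glued to its mirror image, which is uniformized by the lower half-plane. It contains $\gamma$ and a mirror copy $\gamma^*$.

Near $\gamma\cup\gamma^*$, the surface that computes $X^\dagger X$ occupies the sector $|\arg z|\leq\pi/3$. The surface $R_A$ consists of three copies of it, glued cyclically at equal $|z|$. The three sectors have total angle $2\pi$, so they fit together in the $z$-plane after rotations by $2\pi/3$. This is the reason for the width of the strips. The same holds for $R_{\bar A}$.

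\subsection{Decomposition into spheres and tubes}

We will prove the theorem by contradiction, so it is convenient to work with sequences. A \emph{hot sequence} is a sequence of CFTs, surfaces and bipartitions with $a$ and the topology fixed, and with $\Lambda\to\infty$. The central charge may vary arbitrarily. The symbols $O(\cdot)$ and $o(\cdot)$ refer to such a sequence. We assume for now that $\Sigma$ is not a cylinder, and treat the cylinder in Sec.~\ref{sec:BTZ}.

A closed surface can be sewn according to a graph as follows. Each vertex carries a sphere. Each edge end $\alpha$ at that vertex carries a M\"obius coordinate $z_\alpha$ on the sphere, and the discs $|z_\alpha|<1$ are removed. An edge $e$ with ends $\alpha,\alpha'$ is the tube $|q_e|\leq|z_\alpha|\leq1$, attached by
\be\label{sew}
z_\alpha z_{\alpha'}=q_e~,\qquad |q_e|=e^{-\ell_e}~.
\ee
The next lemma is a version of the high-temperature picture of \cite{MMPR}, adapted to $\gamma$.

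\begin{lemma}\label{lem:graph}
Every hot sequence has a subsequence along which each of $R$, $R_A$ and $R_{\bar A}$ is sewn according to a fixed graph, with these properties.
\begin{enumerate}
\item[(i)] On each sphere the coordinates $z_\alpha$ converge, and the limiting closed discs are disjoint. All $\ell_e\to\infty$.
\item[(ii)] Every cycle of the graph has $\sum\ell_e\geq\Lambda-O(1)$.
\item[(iii)] On $R$, the $z_\alpha$ are real M\"obius functions of the uniformizing coordinate. A sphere or tube of $R$ that meets $\gamma$ is a region $r_1\leq|z|\leq r_2$ in the coordinate of Equ.~\eqref{flat}, possibly with some side discs removed from the sectors $|\arg(\pm z)|<\pi/4$. It meets $\gamma\cup\gamma^*$ only along the imaginary axis.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Polygons.} Remove the funnels of $\Sigma$ to obtain its convex core, and double the core along its geodesic boundary. We apply Bers compactness to these closed hyperbolic surfaces \cite{Buser}: along a subsequence, a fixed set of disjoint geodesics shrinks to zero length, and their complement converges to a cusped surface.

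All closed geodesics of $\Sigma$ are long, so each shrinking geodesic crosses the boundary of the core. It therefore meets its mirror image. Distinct short geodesics are disjoint by the collar lemma, so it equals its mirror image, and is the double of a short arc orthogonal to the boundary.

Cut the core along these arcs. The thick part of each piece has bounded diameter, so the fundamental group of the piece is generated by loops of bounded length. Such loops are contractible once $\Lambda$ is large. Each piece is therefore a right-angled polygon. Lifted to $H^2$, with a base point in its thick part held fixed, it converges to an ideal polygon, and its short sides converge to the ideal vertices. Our graph has a vertex for each polygon and an edge for each short arc. It is a deformation retract of $\Sigma$.

A lift of $\gamma$ that meets a polygon passes through two of its short sides, so it converges to a side or a diagonal of the ideal polygon. Two such lifts would stay at bounded distance. By Lemma~\ref{lem:collar}, at most one lift meets each polygon.

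\emph{The surface $R$.} Assign an axis to each short arc. It is the lift of $\gamma$ through the arc if there is one, and otherwise a boundary geodesic through an endpoint of the arc. For either adjacent polygon, let $z_\alpha$ be a real M\"obius coordinate with its zero at the end of the axis beyond the arc and its pole at the other end. Normalize it by $|z_\alpha|=K$ at the base point, with $K$ large and fixed. These coordinates converge, and $|z_\alpha|\leq1$ tends to a small disc around the ideal vertex. The two coordinates belonging to one arc obey Equ.~\eqref{sew}. Up to $O(1)$, the number $\ell_e$ is the distance between the two base points, which diverges.

Extend the short arcs straight through the funnels and double them. They become disjoint round circles, which cut $R$ into one holed sphere for each polygon. Seen from either adjacent polygon, such a circle shrinks to the ideal vertex, so it eventually lies in both $|z_\alpha|<1$ and $|z_{\alpha'}|<1$. Thus $R$ is sewn as claimed, and (i) holds.

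If $\gamma$ meets a polygon, the two coordinates along $\gamma$ are proportional to $z$ and $1/z$. The other ideal vertices are non-zero real points, so (iii) holds for large $K$. A cycle of the graph gives a non-contractible loop in $\Sigma$ of length $\sum\ell_e+O(1)$, which proves (ii).

\emph{The surfaces $R_A$ and $R_{\bar A}$.} Each piece of $R$ lying entirely on the $A$ side occurs three times in $R_A$. For a piece that meets $\gamma$, three rotated copies of the sector $|\arg z|\leq\pi/3$ form a tube or a sphere with round holes. So (i) holds for $R_A$. Its graph consists of three copies of the $A$ side of the graph of $R$, joined along $\gamma$.

A cycle within one copy obeys (ii) already. Any other cycle contains at least two excursions away from $\gamma$. The universal cover of the graph of $R$ is a tree, so each excursion lifts to a path between distinct lifts of $\gamma$. By Lemma~\ref{lem:collar}, each has $\sum\ell_e\geq\Lambda/2-O(1)$. This proves (ii) for $R_A$, and the same argument applies to $R_{\bar A}$.
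\end{proof}

\section{Norm of the states from low-lying OPE data}\label{sec:norm}

In a fixed CFT, long tubes project onto the vacuum. We need to show that the required length does not grow with $c$, although the tubes carry exponentially many heavy states. We first bound all OPE coefficients, then all sphere correlators, and then the partition functions. The letter $b$ denotes constants that may change from line to line. They depend on the theory at most through $a$.

\subsection{Heavy OPE coefficients from genus-two modular invariance}

We use the argument of \cite{HKS}, which was applied to correlators in \cite{KSS} and to genus two in \cite{Michel}.

\begin{lemma}\label{lem:heavy}
There is a number $a_1$, depending only on $a$, such that $N(E)\leq e^{a_1E}$ for all $E\geq0$.
\end{lemma}

\begin{proof}
The partition function on a $\mathbb Z_3$-symmetric genus-two surface is a four-point function $\mathcal G(y)=\mathcal G(1-y)$ of twist operators with $h=\bar h=c/9$, in a theory of central charge $3c$ \cite{CMM}. Its expansion in the pillow frame \cite{MSZ} is, up to a constant factor,
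\be
\mathcal G(y)=\theta_3(e^{-\pi t})^{3c-32h}\,[y(1-y)]^{c/4-4h}\,g(t)~,\qquad
g(t)=\sum_{ijk}|\tilde C_{ijk}|^2\,e^{-\pi t(\Delta_i+\Delta_j+\Delta_k-c/4)}~.
\ee
Here $t=K(1-y)/K(y)$ is a ratio of elliptic integrals. The $\tilde C_{ijk}$ are the sphere three-point functions in certain local coordinates, which depend neither on $t$ nor on the theory. Define $\tilde N(E)$ from them as in Equ.~\eqref{light}. By the Appendix,
\be\label{frames}
\tilde N(E)\leq e^{b(E+c)}N(E)~,\qquad N(E)\leq e^{b(E+c)}\tilde N(E)~.
\ee

Crossing sends $t\to1/t$, and $\theta_3(e^{-\pi/t})=\sqrt t\,\theta_3(e^{-\pi t})$. Hence $g(1/t)=t^{5c/18}g(t)$. All terms of $g$ are non-negative. For $t>1$, the terms with total dimension above $c/3$ therefore sum to at most
\be
e^{-\pi(t-1/t)c/12}\,g(1/t)=\Big(e^{-\pi(t-1/t)/12}\,t^{5/18}\Big)^{c}\,g(t)~.
\ee
At $t=10$ the prefactor is below $1/2$ for every $c\geq1/2$. The remaining terms thus make up at least half of $g(10)$, and $g(10)\leq2e^{10\pi c/4}\tilde N(c/3)$. It follows that
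\be
\tilde N(E)\leq e^{10\pi(E-c/4)}g(10)\leq 2e^{10\pi E}\tilde N(c/3)~.
\ee
Equs.~\eqref{light} and \eqref{frames} now give $N(E)\leq e^{b(E+c)}$. For $E\geq c/3$ this is at most $e^{4bE}$. For smaller $E$ we have Equ.~\eqref{light}.
\end{proof}

Taking $O_j$ to be the identity, and recalling that the stress tensor has dimension two, we find
\be\label{count}
\#\{i:\Delta_i\leq E\}\leq e^{2a_1E}~,\qquad \frac{\ln2}{2a_1}\leq\Delta_0\leq2~.
\ee
In a bound of the form $e^{b\Delta}$ on a non-vacuum state, we can therefore absorb constant prefactors and sums over states of dimension at most $\Delta$ by increasing $b$.

\subsection{Sphere correlators}

Lemma~\ref{lem:heavy} directly controls a correlator only when its points are at widely separated radii. We remove this restriction by estimating an operator through its OPE with its own adjoint. A similar step is used for chiral algebras in \cite{CT}.

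\begin{lemma}\label{lem:sphere}
Let $m$ distinct points on the sphere, with M\"obius local coordinates, range over a compact set of configurations. There is a constant $b$, depending only on this set and on $a$, such that the normalized correlator obeys
\be\label{W}
|\langle O_{i_1}\cdots O_{i_m}\rangle|\leq e^{b(\Delta_{i_1}+\dots+\Delta_{i_m})}~.
\ee
\end{lemma}

\begin{proof}
We first show that for every $\eta>0$ there is a $b$, depending on $\eta$ and $a$, with
\be\label{energy}
\big\|e^{-\eta D}O_j(1)e^{-\eta D}\big\|\leq e^{b\Delta_j}\qquad\text{for all }j~.
\ee
For $\eta\geq a_1$, this follows by estimating the Hilbert--Schmidt norm with Lemma~\ref{lem:heavy}. It suffices to show that if it holds for $\eta$, then it holds for $3\eta/4$.

The adjoint of $O_j(1)$ is the field of the CPT conjugate state, acted on by $\pm e^{L_1+\bar L_1}$. By Equ.~\eqref{sl2}, it is a combination of fields $O_k(1)$ with $\Delta_k\leq\Delta_j$ and coefficients at most $e^{b\Delta_j}$. Let $F=e^{-sD}O_j(1)e^{-\eta D}$ and $r=e^{-2s}$. Between states of finite energy we have
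\begin{align}
F^\dagger F&=r^{\Delta_j}\,e^{-\eta D}\,O_j(1)^\dagger O_j(r)\,e^{-(\eta+2s)D}~,\\
O_k(1)O_j(r)&=\sum_p\pm\,(1-r)^{\Delta_p-\Delta_j-\Delta_k}\,C_{pjk}\,O_p(1)~.
\end{align}
Bound $C_{pjk}$ by Lemma~\ref{lem:heavy}, and bound $O_p$ by Equ.~\eqref{energy} at the given $\eta$. This yields
\be
\|F\|^2\leq e^{b\Delta_j}(1-r)^{-2\Delta_j}\sum_p\big[(1-r)e^{b}\big]^{\Delta_p}~,
\ee
with $b$ independent of $s$. By Equ.~\eqref{count}, we can fix $0<s\leq\eta/2$, depending only on $\eta$ and $a$, so that the sum is at most $2$. Thus $\|F\|\leq e^{b\Delta_j}$.

Taking adjoints gives the same type of bound with $s$ and $\eta$ exchanged. Now apply the three-lines theorem to matrix elements of $e^{-uD}O_j(1)e^{-(s+\eta-u)D}$ on the strip $s\leq\mathrm{Re}\,u\leq\eta$. At the midpoint it gives Equ.~\eqref{energy} for $(s+\eta)/2$, and hence for $3\eta/4$.

Near any given configuration, choose a global M\"obius coordinate in which the $m$ points have distinct, finite and non-zero radii. Converting the local coordinates to this one involves only $L_0,L_1,\bar L_0,\bar L_1$, and costs $e^{b\Delta}$ for each operator by Equ.~\eqref{sl2}. In radial quantization, the correlator is then a vacuum expectation value of a product of rotations and operators bounded by Equ.~\eqref{energy}. Finitely many such neighborhoods cover the compact set.
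\end{proof}

\subsection{Vacuum dominance}

We now work along the subsequence of Lemma~\ref{lem:graph}. Choose a reflection-symmetric metric on $R$ that equals $|dz_\alpha/z_\alpha|^2$ on each tube and slightly beyond its ends. On spheres that meet $\gamma$, take it to be $|dz/z|^2$ outside small neighborhoods of the side discs. This agrees with Equ.~\eqref{flat} on the strips, and it induces smooth metrics on $R_A$ and $R_{\bar A}$. We write
\be
\epsilon=e^{-\Delta_0\Lambda}~.
\ee

\begin{lemma}\label{lem:vac}
There are positive numbers $u_A,u_{\bar A}$ such that, up to factors $1+O(\epsilon)$,
\be\label{four}
Z(R)=e^{cL/12}u_Au_{\bar A}~,\quad Z(R_A)=e^{cL/12}u_A^3~,\quad Z(R_{\bar A})=e^{cL/12}u_{\bar A}^3~,\quad Z_\gamma=e^{cL/12}~.
\ee
\end{lemma}

\begin{proof}
A tube contributes $e^{c\ell_e/12}q_e^{L_0}\bar q_e^{\bar L_0}$. A holed sphere contributes $\nu_vW_v$. Here $\nu_v>0$ is its amplitude with the vacuum on every boundary, and $W_v$ is the normalized correlator in the coordinates $z_\alpha$. For each of the three surfaces,
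\be\label{Zhat}
Z=\hat Z\,\prod_v\nu_v\prod_ee^{c\ell_e/12}~,\qquad
\hat Z=\sum_{\{i_e\}}\prod_vW_v\prod_eq_e^{h_{i_e}}\bar q_e^{\bar h_{i_e}}~,
\ee
where the two ends of an edge carry dual orthonormal bases.

The term of $\hat Z$ with the vacuum on every edge equals $1$. In any other term, consider the subgraph of edges that carry non-vacuum states. In M\"obius coordinates, every non-vacuum scaling state has zero one-point function on the sphere. So the term vanishes if the subgraph has a vertex of valence one. Otherwise the subgraph contains a cycle.

By Lemma~\ref{lem:sphere} and Equ.~\eqref{count}, each edge of the subgraph contributes at most
\be\label{edge}
\sum_{\Delta_i>0}e^{-(\ell_e-2b)\Delta_i}=O\big(e^{-\Delta_0\ell_e}\big)~.
\ee
There are finitely many subgraphs, so Lemma~\ref{lem:graph}(ii) gives $\hat Z=1+O(\epsilon)$.

It remains to compare the prefactors. Take a sphere of $R$ that meets $\gamma$. Close each side hole with a fixed rotationally symmetric cap, which prepares a fixed multiple of the vacuum. We obtain the cylinder $r_1\leq|z|\leq r_2$ with a metric $e^{2\omega_A+2\omega_{\bar A}}|dz/z|^2$. The functions $\omega_A$ and $\omega_{\bar A}$ are supported in the disjoint sectors $|\arg(\pm z)|<\pi/3$. The anomaly action $\frac{c}{24\pi}\int(\nabla\omega)^2$ is additive over disjoint supports, so
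\be
\nu_v=(r_2/r_1)^{c/12}\,u_{v,A}\,u_{v,\bar A}~,
\ee
where each $u$ depends only on the metric and caps in its own sector. For the same reason, the corresponding sphere of $R_A$ has vacuum amplitude $(r_2/r_1)^{c/12}u_{v,A}^3$.

The numbers $\ln(r_2/r_1)$ for the spheres and tubes along $\gamma$ add up to exactly $L$. Let $u_A$ be the product of all $u_{v,A}$ and of the vacuum amplitudes of all pieces entirely on the $A$ side, and define $u_{\bar A}$ likewise. This gives the first three formulas. Finally, modular invariance gives $Z_\gamma=\prod_\mu\Tr e^{-L_\mu(D-c/12)}$, and every $L_\mu\geq\Lambda$.
\end{proof}

The prefactor in Equ.~\eqref{Zhat} plays the role of the classical handlebody contribution \cite{Yin}. We will not need its value, because $u_A$ and $u_{\bar A}$ cancel below.

\subsection{Energy on the RT surface}

We also need $\langle H\rangle$, the normalized partition function of $R$ with $H$ inserted on $\gamma$. The stress tensor has norm of order $\sqrt c$, so a direct use of Lemma~\ref{lem:sphere} would lose the uniformity in $c$. We avoid this by reducing its expectation value to insertions of $L_0$ and $L_{\pm1}$.

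\begin{lemma}\label{lem:H}
$2\pi\langle H\rangle=cL/12+O(\Lambda\epsilon)$.
\end{lemma}

\begin{proof}
Let $t(z)=\langle T(z)\rangle$ in the uniformizing coordinate. All transition maps are M\"obius, so $t\,dz^2$ is a holomorphic quadratic differential on $R$. In the frame of Equ.~\eqref{flat}, $T(w)=z^2T(z)-c/24$ and $2\pi H=-\int_\gamma dx\,(T(w)+\bar T(\bar w))$. Therefore
\be\label{Ht}
2\pi\langle H\rangle=\frac{cL}{12}-\int_\gamma dx\,\big(z^2t+\bar z^2\bar t\,\big)~.
\ee
We bound the holomorphic term. The other is treated identically.

In a tube, expand $z_\alpha^2\,t(z_\alpha)=\sum_kt^\alpha_kz_\alpha^{-k}$. Then $\hat Z\,t_k^\alpha$ is the sum in Equ.~\eqref{Zhat} with $L_k$ inserted at the end $\alpha$. For $|k|\leq1$, the operator $L_k$ annihilates both $|0\rangle$ and $\langle0|$. The subgraph of non-vacuum edges must then contain the edge $e$ of $\alpha$, and it still cannot have a vertex of valence one. By Equ.~\eqref{sl2}, the insertion does not affect the estimate in Equ.~\eqref{edge}. Hence
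\be\label{low}
t^\alpha_k=O\big(e^{-\Delta_0\max(\ell_e,\Lambda)}\big)~,\qquad |k|\leq1~.
\ee

Let $M$ be the maximum of $|z_\alpha^2t|$ over all the circles $|z_\alpha|=1$. Comparing the expansions at the two ends of a tube gives
\be\label{high}
t_k^\alpha=q_e^k\,t_{-k}^{\alpha'}~,\qquad\text{so that}\qquad |t_k^\alpha|\leq Me^{-k\ell_e}~.
\ee
On a holed sphere, use a global coordinate whose point at infinity lies outside the discs. Cauchy's formula expresses $t$ as a sum of integrals over the circles $|z_\alpha|=1/2$. The terms with $k\leq-2$ are holomorphic in the disc and drop out. By Lemma~\ref{lem:graph}(i), the size of $t$ on the holed sphere, including its boundary, is thus at most a constant times
\be
\sum_\alpha\sum_{k\geq-1}2^k|t_k^\alpha|=O(\epsilon)+o(1)\,M~.
\ee
Here we used Equ.~\eqref{low} for $k\leq1$ and Equ.~\eqref{high} for $k\geq2$. In particular $M\leq O(\epsilon)+o(1)M$, so $M=O(\epsilon)$. Each sphere then contributes $O(\epsilon)$ to the integral in Equ.~\eqref{Ht}.

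A tube along $\gamma$ contributes at most
\be
\ell_e|t_0^\alpha|+\sum_{k\geq1}\frac{|t^\alpha_{-k}|+|t^{\alpha'}_{-k}|}{k}~.
\ee
The first term is $O(\Lambda\epsilon)$ by Equ.~\eqref{low}, since $\ell e^{-\Delta_0\ell}$ decreases for $\ell\geq1/\Delta_0$. The sum is $O(M)$ by the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

\section{Ryu-Takayanagi formula from H\"older's inequality}\label{sec:RT}

\subsection{Thermofield double state and its stability}\label{sec:BTZ}

We start with the BTZ black hole, for which $\Sigma$ is a cylinder and $\Lambda=L$. Here $\Psi=e^{-\pi H}$ and $\rho_A=\sigma$. By modular invariance,
\be\label{BTZ}
S_A=\ln Z_\gamma+2\pi\langle H\rangle=\frac c6L+(1+L\partial_L)\ln\Tr e^{-LD}~.
\ee
Together with Equ.~\eqref{count}, this proves the theorem for the cylinder. In a fixed theory with $n_0$ states of dimension $\Delta_0$, the last term is asymptotic to $-n_0\Delta_0Le^{-\Delta_0L}$. So the dependence on $\Lambda$ in Equ.~\eqref{main} cannot be improved in general.

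In this example, all three factors in Equ.~\eqref{factor} are proportional to $\sigma^{1/6}$. Recall H\"older's inequality for the norms $\|T\|_p=(\Tr|T|^p)^{1/p}$. It states that $\|T_1\cdots T_m\|_p\leq\prod_j\|T_j\|_{p_j}$ when $1/p=\sum_j1/p_j$ \cite{Simon}. The thermofield double saturates it, with $\frac12=\frac16+\frac16+\frac16$.

We now show that the first equality in Equ.~\eqref{BTZ} survives whenever this inequality is nearly saturated. The proof uses an analytic family of operators, a standard device in the study of quantum R\'enyi divergences \cite{Beigi}.

\begin{lemma}\label{lem:holder}
Let $\sigma$ be a density matrix with $\Tr\sigma^s<\infty$ for all $s>0$, and let $\|\hat X\|_6=\|\hat Y\|_6=1$. Suppose that $\Phi=\hat X\sigma^{1/6}\hat Y^\dagger$ is non-zero, and set
\be
\zeta=\|\Phi\|_2\leq1~,\qquad\rho=\zeta^{-2}\Phi\Phi^\dagger~,\qquad
\mathcal K=-\zeta^{-2}\Tr\big(\Phi^\dagger\hat X\sigma^{1/6}\ln\sigma\,\hat Y^\dagger\big)~.
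\ee
Then, with $r_k$ and $s_k$ the eigenvalues of $\rho$ and $\sigma$ in decreasing order,
\be\label{stable}
|S(\rho)-\mathcal K|\leq\frac{6(1-\zeta^2)}{\zeta}~,\qquad\sum_k\sqrt{r_ks_k}\geq\zeta^3~.
\ee
\end{lemma}

\begin{proof}
Write the polar decomposition as $\Phi=\zeta\rho^{1/2}U$, and define
\be
G(u)=\Tr\big(U^\dagger\rho^{1/2-u}\,\hat X\,\sigma^{1/6+u}\,\hat Y^\dagger\big)~,\qquad|u|<\tfrac16~.
\ee
Since $\zeta\sqrt{r_k}\leq s_k^{1/6}$, all positive powers of $\rho$ are trace class as well, and $G$ is holomorphic. Apply H\"older's inequality to the last four factors, with inverse exponents
\be
\tfrac12-\mathrm{Re}\,u~,\qquad\tfrac16~,\qquad\tfrac16+\mathrm{Re}\,u~,\qquad\tfrac16~.
\ee
These add up to one, and each of the four norms equals one. Thus $|G|\leq1$ on the disc. Direct evaluation gives
\be
G(0)=\zeta~,\qquad G'(0)=\zeta\,\big(S(\rho)-\mathcal K\big)~.
\ee
The Schwarz--Pick lemma on a disc of radius $1/6$ gives $|G'(0)|\leq6(1-|G(0)|^2)$. This is the first claim.

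For the second, let $x_k$ and $y_k$ be the decreasing singular values of $\hat X$ and $\hat Y$. Horn's inequality bounds the trace norm of a product by the sum over $k$ of the products of the $k$-th singular values \cite{Simon}. Applying it to $G(0)$, and then using the H\"older and Cauchy--Schwarz inequalities for sequences, we get
\be
\zeta\leq\sum_kr_k^{1/2}x_ks_k^{1/6}y_k\leq\Big(\sum_kr_k^{3/4}s_k^{1/4}\Big)^{2/3}\leq\Big(\sum_k\sqrt{r_ks_k}\Big)^{1/3}~.
\ee
\end{proof}

No Hilbert space dimension appears in Equ.~\eqref{stable}. The usual continuity bounds for entropy would multiply the error by the logarithm of an effective dimension, which here is of order $cL$.

\subsection{Three-boundary black holes}

Before giving the general proof, we illustrate the construction for a pair of pants with horizons $\gamma_A,\gamma_B,\gamma_C$. There are two cuts, $\gamma_A$ and $\gamma_B\cup\gamma_C$, so
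\be
\Lambda=\min\{L_A,\,L_B,\,L_C,\,|L_A-L_B-L_C|\}~.
\ee
The surface $R$ has genus two. When $L_A<L_B+L_C$ we cut along $\gamma_A$. Then $R_A$ is a torus and $R_{\bar A}$ has genus four. When $L_A>L_B+L_C$ we cut along $\gamma_B\cup\gamma_C$. Then $R_A$ has genus four and $R_{\bar A}$ is a pair of tori. In both phases the theorem reads
\be
\Big|S_A-\frac c6\min\{L_A,\,L_B+L_C\}\Big|\leq C\Lambda e^{-\Delta_0\Lambda}~.
\ee
In \cite{BGJ}, the minimum comes from comparing two Gaussian contractions. Here it comes from Lemma~\ref{lem:collar}: the shorter cut has a wide collar, and this makes the vacuum dominate on the genus-four surface.

\subsection{General multi-boundary black holes}

\subsubsection{Proof of the theorem}

Suppose that the theorem fails for some $a$ and some topology. Then for every integer $m$ there is an example with $\Lambda\geq m$ that violates Equ.~\eqref{main} or Equ.~\eqref{spectrum} with $C=m$. These examples form a hot sequence. Pass to the subsequence of Lemma~\ref{lem:graph}.

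Apply Lemma~\ref{lem:holder} with $\hat X=X/\|X\|_6$, $\hat Y=Y/\|Y\|_6$ and the thermal state of Equ.~\eqref{H}. By Equ.~\eqref{factor}, $\Phi$ is proportional to $\Psi$, so $\rho=\rho_A$. Equ.~\eqref{three} and Lemma~\ref{lem:vac} give
\be\label{zeta}
\zeta^2=\frac{Z(R)}{\big[Z(R_A)\,Z(R_{\bar A})\,Z_\gamma\big]^{1/3}}=1-O(\epsilon)~.
\ee
All factors exponential in $c$ have cancelled exactly. Since $-\ln\sigma=\ln Z_\gamma+2\pi H$, Lemmas~\ref{lem:vac} and \ref{lem:H} give
\be
\mathcal K=\ln Z_\gamma+2\pi\langle H\rangle=\frac{cL}{12}+\frac{cL}{12}+O(\Lambda\epsilon)~.
\ee
Equ.~\eqref{stable} now yields
\be
S_A=\frac c6L+O(\Lambda\epsilon)~,\qquad\sum_k\sqrt{r_ks_k}\geq1-O(\epsilon)~.
\ee
This contradicts the choice of the examples for large $m$, and the theorem follows.\qed

\subsubsection{Phases covered by the theorem}

Suppose $\Sigma$ is not a cylinder, and choose a trivalent graph onto which it retracts. The dual arcs cut the convex core into right-angled hexagons, and their lengths $\delta_e$ can be chosen freely. When all $\delta_e$ are small, a closed geodesic that crosses the arcs $m_e$ times has length
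\be
\sum_em_e\big(2\ln(1/\delta_e)+O(1)\big)~.
\ee
A cut is determined by its crossing numbers. These are odd for arcs that join $A$ to $\bar A$, and even for the others. The shortest cut has every $m_e\in\{0,1\}$, and any other cut has at least two extra crossings. So $\Lambda\to\infty$ as $\max_e\delta_e\to0$. Once all $\delta_e$ lie below a constant depending only on $a$ and the topology, the theorem applies to all bipartitions at once.

Every RT phase arises in this way. If a cut is minimal for some choice of moduli, each component of its complement contains an asymptotic boundary. Otherwise, we could shorten the cut by reassigning that component to the other side. Each component then retracts onto a graph that contains its geodesic boundary, so the cut lies in a trivalent graph onto which $\Sigma$ retracts. For that graph it has $m_e\in\{0,1\}$, and it is the RT surface at small $\delta_e$.

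\section{Conclusions and Discussions}\label{sec:conclusion}

We have shown that the RT formula for hot multi-boundary black holes follows from unitarity and sewing in each CFT separately. The theory enters the range of validity only through the growth rate $a$ in Equ.~\eqref{light}. For a family with bounded $a$, the theorem holds on a fixed open region of moduli space as $c\to\infty$. There it reproduces the exact moduli dependence of the geodesic length, and it bounds the sum of all corrections, including the bulk entropy term of \cite{FLM}, by an exponentially small constant. It also implies the result of \cite{BGJ} in this region for any ensemble of such theories, whether or not their OPE statistics are Gaussian.

Three questions remain open. First, we have not verified that $a$ stays bounded in a specific large-$c$ family. Doing so for symmetric orbifolds would require a version of the estimates of \cite{BKZ} that is uniform at finite $c$. Second, our constants come from a compactness argument, so we do not know how close $\Lambda_0$ is to the Hawking--Page scale. Third, we have not treated the windows $L'-L<\Lambda_0$. A small $c$-independent error is not expected at a transition, where holographic calculations find corrections of order $\sqrt c$ \cite{DW,MWW}. It would be interesting to know which further conditions on the CFT data fix the term of order $c$ throughout these windows.

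\appendix
\section{Changes of local coordinates}

We start from a standard energy bound for the Virasoro generators (see \cite{BSM}), and include its short proof. For $n\geq1$, let $f_n(h)$ be the squared norm of $L_n$ on the eigenspace $L_0=h$. It vanishes for $h<n$. Otherwise it equals the norm of $L_nL_{-n}$ on the eigenspace $L_0=h-n$, so the Virasoro algebra gives
\be
f_n(h)\leq f_n(h-n)+2nh+\frac c{12}n(n^2-1)~.
\ee
Iterating at most $h/n$ times, we obtain $f_n(h)\leq2h^2+c(n^2-1)h/12$. Let $V_E$ be the span of the states of dimension at most $E$. On $V_E$ we therefore have
\be\label{Ln}
\|L_n\|\leq2n(E+c)~,\qquad n\geq1~.
\ee
For $n=1$ the central term is absent, so on $V_E$
\be\label{sl2}
\|L_0\|,\ \|L_{\pm1}\|\leq2(E+1)~,\qquad\|e^{\lambda L_1}\|\leq e^{2|\lambda|E}~,
\ee
with no dependence on $c$. The same bounds hold for $\bar L_n$.

Now consider a fixed change of local coordinate $z\to F(z)$ with $F(0)=0$. Dilatations and rotations have norm at most $e^{bE}$ on $V_E$, so we may assume $F'(0)=1$. The path $F(sz)/s$, with $0\leq s\leq1$, joins the identity to $F$. The change of coordinate thus acts on states by the path-ordered exponential of
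\be
\sum_{n\geq1}\Big(v_n(s)L_n+\overline{v_n(s)}\,\bar L_n\Big)~,
\ee
where the vector fields $\sum_nv_n(s)z^{n+1}\partial_z$ are holomorphic and bounded on a common disc. After conjugation by a fixed dilatation, we may assume $|v_n(s)|\leq2^{-n}$. The generator preserves $V_E$, and by Equ.~\eqref{Ln} its norm there is at most $8(E+c)$. The change of coordinate and its inverse therefore have norm at most $e^{b(E+c)}$ on $V_E$, with $b$ depending only on $F$.

The tensors $C_{ijk}$ and $\tilde C_{ijk}$ differ by three such changes of coordinate, once the bra in $C_{ijk}$ is identified with a ket by CPT. These maps do not raise dimensions, so they preserve the subspace of $\mathcal H^{\otimes3}$ with total dimension at most $E$. The quantities $N(E)$ and $\tilde N(E)$ are the squared norms of the two tensors on this subspace. This proves Equ.~\eqref{frames}.

\end{document}
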